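\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The asymptotic number of $N$-free posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using generating functions and complex analysis we prove that the number of labelled posets on $n$ elements with no $N$ in their Hasse diagram is
$$c\,\frac{n\cdot n!}{L^{3}}\exp\Big(n\Big(L-1+\frac2L-\frac2{L^2}\Big)+a_1(nL)^{1/3}\Big)(1+o(1)),$$
where $L^2e^L=2n$, $a_1\approx-2.33811$ is the largest zero of the Airy function, and $c\approx 21.45$ is an explicit constant. Previously only the leading term of the logarithm was known. We also obtain the corresponding formula for unlabelled posets, and a Gaussian local limit law for the jump number.
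\end{abstract}
\maketitle

\section{Introduction}

Estimating the number of partially ordered sets in a given class is a classical problem in enumerative combinatorics. The class of all posets was treated by Kleitman and Rothschild~\cite{KR}. Asymptotic formulas are also available for series-parallel posets~\cite{St74}, two-dimensional posets~\cite{ES}, interval orders (see~\cite{BK}) and $(3+1)$-free posets~\cite{GMR}.

This paper deals with $N$-free posets. Write $a\prec b$ if $b$ covers $a$. A finite poset is \emph{$N$-free} if it has no four elements with $a\prec c$, $b\prec c$, $b\prec d$ and $a$ incomparable with $d$. By results of Grillet~\cite{Gr} and of Leclerc and Monjardet~\cite{LM}, these are the finite posets in which every maximal chain meets every maximal antichain. They are also called quasi-series-parallel posets~\cite{HJ}, and should not be confused with the much smaller class of series-parallel posets, where $N$ is forbidden as an induced subposet.

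The class has been a testing ground for problems on linear extensions (see e.g.~\cite{FM,Za}). The best known example is the \emph{jump number}, which is the minimum, over all linear extensions, of the number of pairs of consecutive elements that are incomparable. Rival~\cite{Ri} showed that on $N$-free posets it is computed by a greedy algorithm.

Let $p_n$ and $u_n$ denote the number of labelled, respectively unlabelled, $N$-free posets on $n$ elements. In 1989 Bayoumi, El-Zahar and Khamis~\cite{BEK} proved that
$$\log p_n=(2+o(1))\,n\log n,\qquad \log u_n=(1+o(1))\,n\log n .$$
Khamis~\cite{Kh} later studied exact enumeration. To our knowledge these estimates have not been improved, and they leave even the exponential factor undetermined.

\subsection*{Our results}
We determine $p_n$ and $u_n$ up to a factor $1+o(1)$. Throughout, $L=L(n)$ is the positive solution of
$$L^2e^L=2n,$$
so that $L=\log n-2\log\log n+\log2+o(1)$. We denote by $a_1\approx-2.33811$ the largest zero of the Airy function $\Ai$.

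\begin{theorem}\label{thm:lab}
The number of labelled $N$-free posets on $n$ elements satisfies
$$p_n=c\,\frac{n\cdot n!}{L^{3}}\exp\Big(n\Big(L-1+\frac2L-\frac2{L^2}\Big)+a_1(nL)^{1/3}\Big)(1+o(1)),$$
where $c=2^{8/3}e\sqrt\pi\,\Ai'(a_1)\approx21.45$.
\end{theorem}

In the unlabelled case it is not enough to divide by $n!$.

\begin{theorem}\label{thm:unlab}
The number of unlabelled $N$-free posets on $n$ elements satisfies
$$u_n=e^{L^2/4}\,\frac{p_n}{n!}\,(1+o(1)).$$
\end{theorem}

The extra factor is due to \emph{twins}, that is, distinct elements with the same upper covers and the same lower covers. Our last result concerns the structure of a uniformly random $N$-free poset.

\begin{theorem}\label{thm:random}
Let $J_n$ be the jump number of a random labelled, or of a random unlabelled, $N$-free poset on $n$ elements. Then, uniformly for integers $j=n-2n/L+2n/L^2+y\sqrt{2n}/L$ with $y$ bounded,
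$$\Pb[J_n=j]=\frac{L}{2\sqrt{\pi n}}\,e^{-y^2/2}(1+o(1)).$$
Moreover, a random labelled $N$-free poset has no twins with probability $e^{-L^2/4}(1+o(1))$.
\end{theorem}

The proofs use the known correspondence between $N$-free posets and acyclic multigraphs with one source and one sink (see~\cite{HJ,Sy}). The generating function of acyclic digraphs is due to Robinson~\cite{Ro} and Stanley~\cite{St73}, and Gessel~\cite{Ge} refined it by sources and sinks. Asymptotic estimates were obtained in~\cite{BRRW} for dense acyclic digraphs. The sparse case was treated by Ralaivaosaona, Rasendrahasina and Wagner~\cite{RRW} and by these authors with Dovgal and de Panafieu~\cite{DPRRW}, where the Airy expansion that we need was found.

In our problem only the number of arcs is prescribed. The number of vertices is free, and turns out to be about $2n/\log n$. The main new steps are an estimate for digraphs with a single source and sink in this range, a local limit theorem for their number of arcs that needs only real arc weights, and a bound on symmetric digraphs.

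\subsection*{Organisation}
Sections~\ref{sec:comb} and~\ref{sec:analytic} collect the combinatorial and the analytic tools. In Section~\ref{sec:networks} we study networks with a given number of vertices. Theorem~\ref{thm:lab} is proved in Section~\ref{sec:lab}, and Theorems~\ref{thm:unlab} and~\ref{thm:random} in Section~\ref{sec:unlab}. We close with some open problems in Section~\ref{sec:concl}.

\section{Combinatorial Preliminaries}\label{sec:comb}

\subsection*{Notation}
The coefficient of $z^n$ in a series $F$ is $[z^n]F(z)$. Logarithms are natural, and $f\sim g$ means that $f/g\to1$. We use $c_1,c_2,\dots$ for positive absolute constants.

\subsection*{Networks}
A \emph{network} is a finite acyclic directed multigraph with two distinguished vertices $\bot$ and $\top$, such that no arc enters $\bot$, no arc leaves $\top$, and every other vertex has both an entering and a leaving arc. These other vertices are called \emph{inner}. A network is \emph{simple} if it has no parallel arcs. A network with $n\ge1$ arcs has at most $n+1$ vertices.

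We order the arcs of a network by setting $a<b$ if there is a directed path, possibly of length zero, from the head of $a$ to the tail of $b$. The next lemma is well known~\cite{HJ,Ri,Sy}, and we recall its proof.

\begin{lemma}\label{lem:bij}
For $n\geq1$ this construction gives a bijection between networks with $n$ arcs and $N$-free posets on $n$ elements, both up to isomorphism and when arcs and elements are labelled. Twins correspond to parallel arcs. If the network has $v$ vertices, then the jump number is $n+1-v$.
\end{lemma}

\begin{proof}
By acyclicity, $a\prec b$ holds exactly when the head of $a$ is the tail of $b$. Hence the poset is $N$-free, and twins are parallel arcs.

Conversely, let $a\prec c$, $b\prec c$ and $b\prec d$ be four elements of an $N$-free poset. Then $a<d$. If $a<x\prec d$ for some $x$, then $x$ is incomparable with $c$, and $x,b,d,c$ form an $N$. Thus $a\prec d$. It follows that the cover relation is, in a unique way, a union of nonempty products $S_x\times T_x$, with the sets $S_x$ pairwise disjoint and the sets $T_x$ pairwise disjoint. Take the indices $x$ as inner vertices. Let the elements of $S_x$ enter $x$ and those of $T_x$ leave $x$, let the minimal elements leave $\bot$, and let the maximal elements enter $\top$. This inverts the construction.

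In a linear extension, two consecutive comparable arcs must be the last arc entering some inner vertex and the first arc leaving it. So there are at most $v-2$ such pairs. The bound is attained if, whenever the last arc entering an inner vertex has been listed, we continue with an arc leaving it. The jump number is therefore $(n-1)-(v-2)$.
\end{proof}

For $v\ge2$ define the polynomial
$$C_v(q)=\frac1{(v-2)!}\sum_D(q-1)^{\#\text{arcs of }D},$$
where $D$ ranges over the simple networks with inner vertices $1,\dots,v-2$. Parallel arcs are introduced by substitution. Put
$$Q_0(z)=e^z,\qquad Q_1(z)=\frac1{1-z},\qquad Q_{-1}(z)=1+z,$$
and for $\sigma\in\{0,1,-1\}$ let
$$f_\sigma(n,v)=[z^n]\,C_v(Q_\sigma(z)),\qquad f_\sigma(n)=\sum_{v=2}^{n+1}f_\sigma(n,v).$$
If the arcs of a network are labelled, then the $(v-2)!$ labellings of its inner vertices are all distinct. Hence $n!f_0(n,v)$ counts the arc-labelled networks with $n$ arcs and $v$ vertices, and $n!f_{-1}(n,v)$ counts the simple ones. In particular,
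\begin{equation}\label{eq:pn}
p_n=n!\,f_0(n).
\end{equation}
Let $\Aut(D)$ be the group of permutations of the inner vertices of $D$ that preserve all arc multiplicities. By the orbit-stabiliser theorem,
\begin{equation}\label{eq:mass}
f_1(n,v)=\sum_D\frac1{|\Aut(D)|},
\end{equation}
where $D$ now ranges over the isomorphism classes of networks with $n$ arcs and $v$ vertices.

\section{Analytic Background}\label{sec:analytic}

For $w>0$ and $q=e^w$ we consider the entire function
$$\varphi(x)=\sum_{k\ge0}q^{-k^2/2}\,\frac{(-x)^k}{k!}.$$
A theorem of Laguerre (see~\cite{PS}) states that if a real polynomial $\sum b_kx^k$ has only real zeros and $0<r<1$, then so does $\sum r^{k^2}b_kx^k$. Applying it to $(1-x/m)^m$ and letting $m\to\infty$, we see that the zeros $\rho_1\le\rho_2\le\cdots$ of $\varphi$ are real. They are clearly positive. Since $\varphi$ has order zero, Hadamard's theorem gives $\varphi(x)=\prod_j(1-x/\rho_j)$, and so
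\begin{equation}\label{eq:logder}
\frac{\varphi'(x)}{\varphi(x)}=\sum_j\frac1{x-\rho_j},\qquad \sum_j\frac1{\rho_j}=q^{-1/2}\le1 .
\end{equation}

We need the following facts about the Airy function~\cite[Chapter 9]{NIST}. It is given by
$$\Ai(a)=\frac1{2\pi}\int e^{i(s^3/3+as)}\,ds,$$
where the path comes in along the ray $\arg s=5\pi/6$ and leaves along $\arg s=\pi/6$. It satisfies $\Ai''(a)=a\Ai(a)$. Its zeros are negative and simple, the two largest being $a_1$ and $a_2\approx-4.088$, and $\Ai'(a_1)\approx0.70121$.

Finally, we use a standard criterion for local limit laws.

\begin{lemma}\label{lem:llt}
Let $X=X_v$ be integer-valued random variables and let $\mu=\mu_v\to\infty$. Assume that
\begin{enumerate}
\item[(i)] $\Ex\,e^{y(X-\mu)/\sqrt\mu}\to e^{y^2/2}$ for every real $y$, and
\item[(ii)] $|\Ex\,e^{i\theta X}|\le e^{-c_1\mu\theta^2}+o(\mu^{-1/2})$ uniformly for $|\theta|\le\pi$.
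\end{enumerate}
Then $\sqrt{2\pi\mu}\;\Pb[X=k]=e^{-(k-\mu)^2/(2\mu)}+o(1)$, uniformly in $k$.
\end{lemma}

\begin{proof}
By (i) and the continuity theorem for moment generating functions~\cite{Cu}, the characteristic function $\chi(t)$ of $(X-\mu)/\sqrt\mu$ tends to $e^{-t^2/2}$. By (ii) and dominated convergence, the integral of $|\chi(t)-e^{-t^2/2}|$ over $|t|\le\pi\sqrt\mu$ tends to zero. Fourier inversion gives the claim.
\end{proof}

\section{Networks with a given number of vertices}\label{sec:networks}

We first express $C_v(q)$ in terms of $\varphi$. We then estimate it when $q$ is real and close to $1$, and deduce the distribution of the number of arcs.

\subsection{An exact formula}
The following identity is a version of Gessel's enumeration by sources and sinks~\cite{Ge}.

\begin{lemma}\label{lem:exact}
For $v\ge2$ we have
$$C_v(q)=\sum_{k=0}^{v-2}\frac{B_{v-k}}{k!},\qquad\text{where}\quad B_m=q^{m^2/2}\,[x^{m-2}]\frac{\varphi'(x)^2}{\varphi(x)} .$$
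Moreover, $|B_m|\le e\,q^{m^2/2}$.
\end{lemma}

\begin{proof}
Give each arc weight $q-1$, and let $A_r$ be the total weight of the simple acyclic digraphs on $r$ labelled vertices. Inclusion-exclusion on the sources gives $\sum_k(-1)^k\binom rk q^{k(r-k)}A_{r-k}=0$ for $r\ge1$. Thus
$$\sum_{r\ge0}A_r\,q^{-r^2/2}\frac{x^r}{r!}=\frac1{\varphi(x)},\qquad\text{while}\qquad \sum_{i\ge0}q^{-(i+1)^2/2}\frac{(-x)^i}{i!}=-\varphi'(x).$$

To count networks we apply inclusion-exclusion to the properties ``no entering arc'' and ``no leaving arc'' of the inner vertices. Suppose that $i$ of them are marked with the first property only, $j$ with the second only, $k$ with both, and $r$ with neither. The sign is $(-1)^{i+j}$, and the doubly marked vertices are isolated. Taking $\bot$ and $\top$ into account, the compatible acyclic digraphs have total weight
$$A_r\,q^{(i+1)r+(j+1)r+(i+1)(j+1)}=A_r\,q^{(m^2-r^2-(i+1)^2-(j+1)^2)/2},$$
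where $m=i+j+r+2=v-k$. There are $(v-2)!/(i!\,j!\,k!\,r!)$ such markings, and the identity follows.

Every network is compatible with some linear order of its inner vertices, so $0\le C_v(q)\le q^{v^2/2}$. The bound on $B_m$ follows from the inverse relation $B_m=\sum_k(-1)^kC_{m-k}(q)/k!$.
\end{proof}

\subsection{The dominant pole}
In this subsection $w\to0$. We write
$$\eps=(2w)^{1/3},\qquad x=\frac{1+\xi}{ew},\qquad b=2^{-1/3}|a_1|,\qquad \kappa=2^{2/3}\sqrt{2\pi}\,e^{1/6}\Ai'(a_1).$$
The expansions in part (b) of the next lemma are those of~\cite{RRW,DPRRW}. We include a proof, as we also need the remaining statements.

\begin{lemma}\label{lem:zero}
Let $\rho_j=(1+\xi_j)/(ew)$.
\begin{enumerate}
\item[(a)] Uniformly for $\xi\in\mathbb C$ we have $\varphi(x)=O\big(w^{-1/2}e^{(|\xi|-1/2)/w}\big)$.
\item[(b)] For small $w$ the zero $\rho_1$ is simple and $\xi_2>2\eps^2$. Furthermore,
$$\xi_1=bw^{2/3}-\frac w6+O(w^{4/3}),\qquad -\rho_1\varphi'(\rho_1)\sim\kappa\,w^{-5/6}\exp\Big(-\frac1{2w}-bw^{-1/3}\Big).$$
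\end{enumerate}
\end{lemma}

\begin{proof}
Writing $e^{-wk^2/2}$ as a Gaussian integral we get $\varphi(x)=(2\pi w)^{-1/2}\int_{\mathbb R}\exp(-t^2/(2w)-xe^{it})\,dt$. After the shift $t\mapsto t-i$ this becomes
\begin{equation}\label{eq:int}
\varphi(x)=\frac{e^{-1/(2w)}}{\sqrt{2\pi w}}\int_{\mathbb R}\exp\Big(\frac{g(t)-\xi e^{it}}w\Big)dt,\qquad g(t)=1+it-\frac{t^2}2-e^{it}.
\end{equation}
For real $t\ne0$ we have $\re g(t)=1-t^2/2-\cos t<0$. Hence $\int_{\mathbb R}e^{\re g(t)/w}dt=O(1)$ for $w\le1$, which proves (a).

Now let $\xi=-a\eps^2/2$, with $a$ in a fixed compact subset of $\mathbb C$. We rewrite~\eqref{eq:int} as
\begin{equation}\label{eq:I}
\varphi(x)=\eps\sqrt{\frac{2\pi}w}\;e^{-(1/2+\xi)/w}I(a),\qquad I(a)=\frac1{2\pi\eps}\int_{\mathbb R}\exp\Big(\frac{g(t)-\xi(e^{it}-1)}w\Big)dt .
\end{equation}
Near zero, $g(t)=it^3/6-t^4/24+O(t^5)$. So for a small fixed $\delta>0$ we have $\re g(t)<0$ at all nonzero points of the triangle with vertices $0$, $\delta$ and $\delta(1+i/\sqrt3)$: use the quartic term when $\arg t\le\pi/12$ and the cubic term otherwise. We may also assume that $\re g(t)\le-|t|^3/12$ on the hypotenuse. The same holds for the mirror image of the triangle in the imaginary axis.

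Replace the segment $[-\delta,\delta]$ of the path by the remaining sides of the two triangles. Outside the hypotenuses we have $\re g(t)\le-c_2(1+|t|^2)$ and $|\xi(e^{it}-1)|\le2|\xi|$, so this part of the path contributes $O(e^{-c_2/(2w)})$ to $I(a)$. On the hypotenuses put $t=\eps s$. The exponent then has real part at most $-|s|^3/6+|as|$, and it equals
$$i\Big(\frac{s^3}3+as\Big)-\eps\Big(\frac{s^4}{12}+\frac{as^2}2\Big)+O\big(\eps^2(|s|^3+|s|^5)\big).$$
Expanding the exponential and integrating, we obtain uniformly in $a$ that
\begin{align*}
I(a)&=\Ai(a)-\eps\Big(\frac{\Ai^{(4)}(a)}{12}-\frac{a\Ai''(a)}2\Big)+O(\eps^2)\\
&=\Ai(a)-\eps\Big(\frac{\Ai'(a)}6-\frac{5a^2\Ai(a)}{12}\Big)+O(\eps^2).
\end{align*}
By Hurwitz's theorem, for small $w$ the function $I$ has exactly one zero $a^*$ in a small fixed neighbourhood of $[-4,0]$, and this zero is simple. The expansion gives $a^*=a_1+\eps/6+O(\eps^2)$, and $I'(a^*)\to\Ai'(a_1)$.

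It remains to check that $\varphi$ has no zero with $\xi\le0$. On $[0,\rho_1)$ let $\psi=-\varphi'/\varphi$. Since $\varphi'(x)=-q^{-1/2}\varphi(x/q)$, we have
$$\psi(x)=q^{-1/2}\exp\int_{x/q}^x\psi(t)\,dt .$$
If $x\le1/(ew)$ and $\psi\le e$ on $[0,x]$, then the integral is at most $exw\le1$, and so $\psi(x)<e$. As $\psi(0)<e$, continuity shows that $\psi<e$ below $\min(\rho_1,1/(ew))$. But $\psi$ is unbounded near $\rho_1$, and therefore $\rho_1>1/(ew)$.

Consequently $\xi_1=-a^*\eps^2/2$ and $\xi_2>2\eps^2$. Differentiating~\eqref{eq:I} at $\xi_1$ gives the estimate for $\rho_1\varphi'(\rho_1)$.
\end{proof}

The function $\varphi'^2/\varphi$ is exponentially larger on the negative axis than near $\rho_1$. For this reason we extract its coefficients along a contour that moves quickly away from the circle $|x|=\rho_1$.

\begin{lemma}\label{lem:B}
Uniformly for $m\ge20/w$ we have $B_m\sim\widehat B_m$, where $\widehat B_m=-q^{m^2/2}\varphi'(\rho_1)\rho_1^{1-m}$.
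\end{lemma}

\begin{proof}
Let $\xi^*=3\eps^2/2$. Let $\Gamma$ consist of the two segments $\xi=\xi^*+\tau(1\pm i)$, $0\le\tau\le1$, and of the circular arc centred at $x=0$ that joins their ends and crosses the negative axis. As $\xi_1\sim|a_1|\eps^2/2$ and $|a_1|/2<1.17$, the only zero of $\varphi$ inside $\Gamma$ is $\rho_1$. By the residue theorem,
$$q^{-m^2/2}(B_m-\widehat B_m)=\frac1{2\pi i}\oint_\Gamma\varphi(x)\Big(\frac{\varphi'(x)}{\varphi(x)}\Big)^2x^{1-m}\,dx .$$
We have $|\xi_j-\xi^*|\ge\eps^2/4$ for all $j$, and hence $|x-\rho_j|\ge c_3\eps^2\rho_j$ on $\Gamma$. Thus $\varphi'/\varphi=O(\eps^{-2})$ on $\Gamma$, by~\eqref{eq:logder}.

On the segments, $|\xi|\le\xi^*+4\tau$ and $\log|1+\xi|\ge\log(1+\xi^*)+\tau/3$. On the arc the same inequalities hold with $\tau=1$. Since $m/3\ge4/w$, Lemma~\ref{lem:zero}(a) bounds the integral by
$$w^{-O(1)}e^{(\xi^*-1/2)/w}(ew)^m(1+\xi^*)^{-m}.$$
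Comparing this with Lemma~\ref{lem:zero}(b) we get
$$\frac{|B_m-\widehat B_m|}{\widehat B_m}\le w^{-O(1)}\exp\Big(\frac{3\eps^2}w-\frac{m\eps^2}4\Big)\le w^{-O(1)}e^{-2\eps^2/w},$$
which tends to zero.
\end{proof}

\begin{proposition}\label{prop:C}
Let $w\to0$ and $wv=\log(1/(ew))+o(1)$. Then $C_v(e^w)\sim e\kappa\exp H_v(w)$, where
$$H_v(w)=\frac{wv^2}2+v\log(ew)-\frac1{2w}-b(1+wv)w^{-1/3}+\frac{wv}6-\frac56\log w .$$
\end{proposition}

\begin{proof}
Since $vw^{4/3}\to0$, Lemma~\ref{lem:zero}(b) gives $\widehat B_v\sim\kappa\exp H_v(w)$. We show that the sum in Lemma~\ref{lem:exact} is asymptotic to $e\widehat B_v$.

For $k\le v-20/w$ we apply Lemma~\ref{lem:B}. We have
$$\widehat B_{v-k}/\widehat B_v=\big(\rho_1e^{-wv}\big)^k\,e^{wk^2/2},\qquad \rho_1e^{-wv}\to1 .$$
The convex function $wk/2-\frac34\log k$ is at most $1$ at $k=1$ and at $k=v$, hence also in between. So for $k\geq1$ the ratio above is at most $(2ek^{3/4})^k$, which is summable after division by $k!$. By dominated convergence these terms contribute $(e+o(1))\widehat B_v$.

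Put $\Lambda=w^{-1}\log^2(1/w)$, so that $v\log v\sim\Lambda$. For $k>v-20/w$ we have $|B_{v-k}|\le e^{O(1/w)}$ by Lemma~\ref{lem:exact}, and $k!=e^{(1+o(1))\Lambda}$. These terms are negligible, because $\widehat B_v=e^{-(1/2+o(1))\Lambda}$.
\end{proof}

\subsection{The number of arcs}\label{sub:arcs}
Fix $\sigma\in\{0,1,-1\}$ and write $Q=Q_\sigma$. From now on the weight is tied to the number of vertices. Given $v\ge2$, define $\ell>1$, $w$, $z$ and $\mu$ by
\begin{equation}\label{eq:param}
v=(\ell-1)e^\ell,\qquad w=e^{-\ell},\qquad Q(z)=e^w,\qquad \mu=\mu(\ell)=\tfrac12\ell^2e^\ell .
\end{equation}
Then $wv=\log(1/(ew))$, and Proposition~\ref{prop:C} gives, as $v\to\infty$,
\begin{equation}\label{eq:Cv}
C_v(e^w)\sim e^{5/6}\kappa\,\exp\big(-G(\ell)-b\ell e^{\ell/3}+\ell\big),\qquad G(\ell)=\tfrac12(\ell^2-2\ell+2)e^\ell .
\end{equation}
Observe that $G'=\mu$. According to the value of $\sigma$, the number $z$ equals $w$, $1-e^{-w}$ or $e^w-1$. In all three cases the function $\eta(\ell)=\log(w/z)$ satisfies
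\begin{equation}\label{eq:eta}
\eta(\ell)=\sigma w/2+O(w^2),\qquad|\eta'(\ell)|\le w .
\end{equation}

Let $X_v$ have probability generating function $C_v(Q(z\zeta))/C_v(Q(z))$ in the variable $\zeta$. It is the number of arcs of the following random network. Choose a simple network with inner vertices $1,\dots,v-2$, with probability proportional to $(e^w-1)^{\#\text{arcs}}$. Then give its arcs independent multiplicities with generating function $(Q(z\zeta)-1)/(Q(z)-1)$.

\begin{proposition}\label{prop:llt}
As $v\to\infty$ we have $\sqrt{2\pi\mu}\;\Pb[X_v=k]=e^{-(k-\mu)^2/(2\mu)}+o(1)$, uniformly in $k$.
\end{proposition}

\begin{proof}
We verify the two conditions of Lemma~\ref{lem:llt}. Fix $y\in\mathbb R$, and define $\lambda$ by $\log Q(ze^{y/\sqrt\mu})=we^\lambda$. By~\eqref{eq:eta}, $\lambda=(1+O(w))y/\sqrt\mu$. As $\ell\lambda\to0$, Proposition~\ref{prop:C} applies to the weight $we^\lambda$ as well. The function $\tau\mapsto H_v(we^\tau)$ has derivative
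$$\frac{(wv+1)^2}{2w}+O(\ell w^{-1/3})=\mu+o(\sqrt\mu)$$
at $\tau=0$, and second derivative $(1+o(1))\mu$ for $|\tau|\le|\lambda|$. Since $w\sqrt\mu\to0$, we obtain
$$\log\Ex\,e^{yX_v/\sqrt\mu}=H_v(we^\lambda)-H_v(w)+o(1)=y\sqrt\mu+y^2/2+o(1).$$
This is (i). With $y=-1$ it also gives $\Pb[X_v<\mu/2]=O(e^{-\sqrt\mu/2})$.

For (ii), fix a linear order on the vertices. The \emph{profile} of a network consists of:
\begin{itemize}
\item for every vertex $x$, the length $h(x)$ of a longest path from $\bot$ to $x$;
\item for every $x\ne\bot$, its first in-neighbour $\alpha(x)$ with $h(\alpha(x))=h(x)-1$;
\item for every $x\ne\top$, its first out-neighbour $\beta(x)$.
\end{itemize}
Given a profile, call the pairs $(\alpha(x),x)$ and $(x,\beta(x))$ \emph{required}. Call a pair $(x,x')$ \emph{forbidden} if $h(x)\ge h(x')$, or if $h(x)=h(x')-1$ and $x$ precedes $\alpha(x')$, or if $x'$ precedes $\beta(x)$. The other pairs are \emph{free}, and we let $M$ be their number.

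A digraph is a network with this profile if and only if it has an arc on every required pair and on no forbidden pair. Indeed, in that case $h$ increases along arcs, the pairs $(\alpha(x),x)$ provide a path of length $h(x)$ from $\bot$ to $x$, and every inner vertex has an entering and a leaving arc.

Hence, conditionally on the profile, the multiplicities of all pairs are independent, and a free pair has generating function $Q(z\zeta)/Q(z)$. For large $v$ a free pair has mean at most $2z$, and each of the at most $2v$ required pairs has mean at most $2$. If $Mz\le\mu/10$, then the conditional mean of $X_v$ is at most $\mu/5+4v\le\mu/4$, because $v=o(\mu)$. By Markov's inequality $X_v<\mu/2$ then has conditional probability at least $1/2$. Therefore
$$\Pb[Mz\le\mu/10]\le2\,\Pb[X_v<\mu/2]=O(e^{-\sqrt\mu/2}).$$
Finally, each of the three functions $Q$ satisfies $|Q(ze^{i\theta})|/Q(z)\le e^{-z(1-\cos\theta)/2}$ for $z\le1/3$. It follows that
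$$|\Ex\,e^{i\theta X_v}|\le e^{-\mu(1-\cos\theta)/20}+O(e^{-\sqrt\mu/2}),$$
which gives (ii).
\end{proof}

\section{Labelled $N$-free posets}\label{sec:lab}

We now fix the number of arcs and sum over the number of vertices. Note that $\mu(L)=n$.

\begin{proposition}\label{prop:sum}
For $\sigma\in\{0,1,-1\}$, and with $c$ as in Theorem~\ref{thm:lab},
$$f_\sigma(n)\sim c\,\frac n{L^3}\exp\Big(n\Big(L-1+\frac2L-\frac2{L^2}\Big)+a_1(nL)^{1/3}+\frac{\sigma L^2}4\Big).$$
Moreover, uniformly for integers $v=(L-1)e^L+ye^{L/2}$ with $y$ bounded,
$$f_\sigma(n,v)/f_\sigma(n)\sim(2\pi e^L)^{-1/2}e^{-y^2/2}.$$
\end{proposition}

\begin{proof}
With the notation~\eqref{eq:param} we have the identity $f_\sigma(n,v)=C_v(e^w)\,z^{-n}\,\Pb[X_v=n]$. Set
$$\Phi(\ell)=n\ell-G(\ell)+n\eta(\ell)-b\ell e^{\ell/3}+\ell .$$
By~\eqref{eq:Cv} and Proposition~\ref{prop:llt}, as $v\to\infty$ and uniformly in $n$,
\begin{equation}\label{eq:fnv}
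f_\sigma(n,v)=\frac{e^{5/6}\kappa\,e^{\Phi(\ell)}}{\sqrt{2\pi\mu}}\Big(e^{-(n-\mu)^2/(2\mu)}+o(1)\Big).
\end{equation}
In particular $f_\sigma(n,v)=O(\mu^{-1/2}e^{\Phi(\ell)})$ for all $v\ge2$.

Suppose first that $|\ell-L|\le1$. By~\eqref{eq:eta},
\begin{equation}\label{eq:Phi}
\Phi'(\ell)=n-\mu(\ell)+O(L^2+Le^{L/3})=n-\mu(\ell)+O(n^{2/5}).
\end{equation}
Also $\mu'=(1+2/\ell)\mu$ and $dv/d\ell=\ell e^\ell$. If $y$ is bounded, then $\sqrt{2n}\,(\ell-L)=y+o(1)$. Hence both $\Phi(L)-\Phi(\ell)$ and $(n-\mu)^2/(2\mu)$ are equal to $y^2/4+o(1)$, and~\eqref{eq:fnv} becomes
\begin{equation}\label{eq:central}
f_\sigma(n,v)\sim\frac{e^{5/6}\kappa\,e^{\Phi(L)}}{\sqrt{2\pi n}}\,e^{-y^2/2}.
\end{equation}
In the whole range $|\ell-L|\le1$, Equation~\eqref{eq:Phi} gives $\Phi(\ell)\le\Phi(L)-c_4n(\ell-L)^2+O(1)$, and we have $y^2=O(n(\ell-L)^2)$. So in this range
$$f_\sigma(n,v)=O\big(n^{-1/2}e^{\Phi(L)-c_5y^2}\big).$$

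For $1<\ell\le L-1$ we have $\Phi'(\ell)\ge n-n/e-n/e-o(n)>0$. For $\ell\ge L+1$ we have $\Phi'(\ell)\le n-en+o(n)<0$. Hence the at most $n$ values of $v$ with $|\ell-L|>1$ contribute $O(ne^{\Phi(L)-c_4n})$ in total.

We may thus sum~\eqref{eq:central} by dominated convergence. Consecutive values of $y$ differ by $e^{-L/2}$, so
$$f_\sigma(n)\sim e^{5/6}\kappa\,e^{\Phi(L)}\,\frac{e^{L/2}}{\sqrt n}=e^{5/6}\kappa\,e^{\Phi(L)}\,\frac{\sqrt2}L .$$
From $e^L=2n/L^2$ we get
$$G(L)=n\Big(1-\frac2L+\frac2{L^2}\Big),\qquad bLe^{L/3}=|a_1|(nL)^{1/3},\qquad n\eta(L)=\frac{\sigma L^2}4+o(1).$$
Since $2\sqrt2\,e^{5/6}\kappa=c$, the first claim follows. The second one is obtained from~\eqref{eq:central}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lab}]
Combine~\eqref{eq:pn} with the case $\sigma=0$ of Proposition~\ref{prop:sum}.
\end{proof}

\section{Unlabelled $N$-free posets}\label{sec:unlab}

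Permutations of parallel arcs are already accounted for in $f_1(n)$, so only symmetries that move vertices remain. Let $s_n$ be the number of isomorphism classes of networks $D$ with $n$ arcs and $\Aut(D)\ne1$. By Lemma~\ref{lem:bij} and~\eqref{eq:mass},
\begin{equation}\label{eq:sandwich}
f_1(n)\le u_n\le f_1(n)+s_n .
\end{equation}
We bound $s_n$ by passing to quotients.

\begin{lemma}\label{lem:quot}
For every $n$ we have $s_n\le\sum_{j=2}^{n-1}j\,(4\sqrt n)^j\,u_{n-j}$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Aut(D)$ have prime order $p$. Number the arcs within each parallel class, and let $\gamma$ act on the arcs preserving these numbers. An arc is then fixed if and only if both its ends are fixed. The orbits of vertices and arcs form a directed multigraph $D'$. The length of a longest path from $\bot$ is constant on orbits and increases along arcs, so $D'$ is acyclic, and it is a network.

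Let $K$ be the set of vertex orbits of size $p$. It is a nonempty set of inner vertices of $D'$. Let $r$ be the number of arcs of $D'$ with at least one end in $K$. Then $D'$ has $n-(p-1)r$ arcs. Identify each orbit in $K$ with $\mathbb Z/p\mathbb Z$, so that $\gamma$ acts by adding $1$. Up to isomorphism, $D$ is determined by $D'$, $K$, $p$, and one shift in $\mathbb Z/p\mathbb Z$ for each arc of $D'$ with both ends in $K$. There are at most $p^r$ choices of shifts.

Next we bound the number of sets $K$ for given $D'$ and $r$. By acyclicity, each weakly connected component of $D'[K]$ has an arc entering it and an arc leaving it. No arc meets two components. Hence $r\ge2$ and there are at most $r/2$ components. We specify one vertex in each of them, in at most $n^{r/2}$ ways. Then, using a fixed order of the arcs, we repeatedly take the first unexamined arc with an end known to be in $K$, and record whether both its ends are in $K$. This recovers $K$ from $r$ bits.

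Altogether,
$$s_n\le\sum_{p}\sum_{r\ge2}(2p\sqrt n)^r\,u_{n-(p-1)r},$$
where the sum is restricted to $(p-1)r<n$. Put $j=(p-1)r$. As $2p\le4^{p-1}$, we have $(2p\sqrt n)^r\le(4\sqrt n)^j$. Each $j$ comes from at most $j$ pairs $(p,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unlab}]
The derivative of $nL-G(L)$ with respect to $n$ is $L$, so Proposition~\ref{prop:sum} gives $f_1(n-1)/f_1(n)\sim e^{-L}=L^2/(2n)$. This ratio is at most $n^{-9/10}$ for large $n$. Since $n!/(n-j)!\ge(n/e)^j$, we deduce that
$$f_1(n-j)/f_1(n)=O\big((e/n)^{9j/10}\big),\qquad\text{uniformly for }1\le j<n .$$
Let $R_n=\max_{k\le n}u_k/f_1(k)$. By Lemma~\ref{lem:quot},
$$\frac{s_n}{f_1(n)}=O\Big(R_{n-1}\sum_{j\ge2}j\,(4e\,n^{-2/5})^j\Big)=O(R_{n-1}\,n^{-4/5}).$$
Together with~\eqref{eq:sandwich} this gives $u_n/f_1(n)\le1+R_{n-1}/2$ for large $n$. Hence $R_n$ is bounded, and
\begin{equation}\label{eq:sn}
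s_n=O(n^{-4/5}f_1(n)).
\end{equation}
Therefore $u_n\sim f_1(n)\sim e^{L^2/4}f_0(n)$, and the theorem follows from~\eqref{eq:pn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:bij}, the jump number is $j$ exactly when the network has $v=n+1-j$ vertices. In the labelled case this has probability $f_0(n,v)/f_0(n)$. In the unlabelled case it has probability $f_1(n,v)/f_1(n)+O(n^{-4/5})$, by~\eqref{eq:mass} and~\eqref{eq:sn}. As $e^L=2n/L^2$, the local limit law follows from Proposition~\ref{prop:sum}. Finally, a random labelled $N$-free poset has no twins with probability $f_{-1}(n)/f_0(n)\sim e^{-L^2/4}$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

We have not tracked the rate of convergence. Factors $1+O(1/L)$ were discarded in Propositions~\ref{prop:llt} and~\ref{prop:sum}, so we expect it to be slow. It would be interesting to have further terms of the expansions.

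The jump number is accessible because it depends only on the numbers of vertices and arcs of the network. The height and the number of linear extensions of a random $N$-free poset depend on finer information, and we leave their distributions open. Another natural question is to count the $N$-free posets that are indecomposable under substitution.

\end{document}
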